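\documentclass[11pt, reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb,amsmath}
\usepackage[letterpaper, margin=1.25in]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}

\DeclareMathOperator{\vol}{Vol}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\scal}{scal}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\title{Steklov rigidity of balls from the boundary Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
On the Euclidean unit ball, the boundary Laplacian is a quadratic polynomial in the Dirichlet-to-Neumann operator. On a general smooth domain, this relation fails by an operator of order one. We use that operator to give a short proof of a theorem of Speciel: a smooth bounded domain in $\R^n$, $n\geq3$, whose $k$th Steklov eigenvalue differs from that of a ball by $o(k^{-1/(n-1)})$ is a ball. The original proof rests on Polterovich and Sher's calculation of the third Steklov heat invariant. We replace that calculation by the observation that derivatives of harmonic functions are harmonic, together with the classical heat kernel of the boundary.
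\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^n$ be a bounded domain with smooth, possibly disconnected, boundary $\Sigma$ and outward unit normal $\nu$. For $f\in C^\infty(\Sigma)$ with harmonic extension $u$ to $\Omega$, set
\[
  \Lambda f=\partial_\nu u|_\Sigma .
\]
This is the \emph{Dirichlet-to-Neumann operator}. It is nonnegative and self-adjoint, and it is a classical pseudodifferential operator of order one with principal symbol $|\xi|$ \cite[Chapter~7, Section~11]{Taylor}. Its eigenvalues $0=\sigma_0<\sigma_1\leq\cdots$, listed with multiplicity, form the \emph{Steklov spectrum} of $\Omega$. We write $\Delta$ for the nonnegative Laplacian of $\Sigma$.

The model case is the unit ball. A spherical harmonic of degree $\ell$ is an eigenfunction of $\Lambda$ with eigenvalue $\ell$ and of $\Delta$ with eigenvalue $\ell(\ell+n-2)$, so that
\begin{equation}\label{eq:ball}
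  \Lambda^2+(n-2)\Lambda=\Delta\qquad\text{on }\mathbb S^{n-1}.
\end{equation}
In this paper, we recover the ball from its Steklov spectrum by measuring the failure of \eqref{eq:ball} on other domains.

\subsection{Asymptotic rigidity of the ball}

Denote by $s_k(r)$ the Steklov eigenvalues of a ball of radius $r$ in $\R^n$. We give a new proof of the following result of Speciel \cite[Theorem~A]{Speciel}.

\begin{maintheorem}\label{thm:main}
Let $n\geq3$ and $r>0$. A bounded domain $\Omega\subset\R^n$ with smooth boundary whose Steklov eigenvalues satisfy
\[
  \sigma_k-s_k(r)=o\bigl(k^{-1/(n-1)}\bigr)\qquad\text{as }k\to\infty
\]
is a ball of radius $r$.
\end{maintheorem}

Among smooth bounded planar domains, the disc is determined by its exact spectrum \cite[Corollary~1.13]{GPPS}. As noted in \cite{Speciel}, the two results together settle a conjecture from \cite{PS}.

\begin{corollary}
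For every $n\geq2$, a smooth bounded domain in $\R^n$ with the Steklov spectrum of a ball is congruent to that ball.
\end{corollary}

\noindent Polterovich and Sher \cite{PS} proved this for $n=3$ and connected boundary. Wang and Yun \cite{WY} have given another proof for $n=3$, which extends to space forms. It assumes exact equality of the spectra and uses further terms of the heat expansion.

\subsection{Comparison with the boundary Laplacian}

The proof in \cite{Speciel} starts from the explicit formulas for the first three coefficients of $\Tr e^{-t\Lambda}$, and its difficulty lies in the third of these. That formula is the main computation of \cite{PS}. There, three terms of the symbol of $\Lambda$ are found from the recursion of Lee and Uhlmann \cite{LU} and inserted into Seeley's parametrix for the resolvent, and the resulting integrals are evaluated.

Our proof, given in Section~\ref{sec:proof}, needs neither the recursion, nor the parametrix, nor the existence of a Steklov heat expansion. We work with the difference $W$ of the two sides of \eqref{eq:ball}. Differentiating a harmonic function twice in a fixed direction gives two terms of the symbol of $W$, and these suffice; the symbol of $\Lambda$ in order $-1$ is never computed. Taylor's formula for the scalar exponential then reduces the problem to the ordinary heat kernel of $\Sigma$. For $r=1$, the outcome is an integral identity in the difference between the shape operator and the identity, which forces this difference to vanish when $n\geq4$. When $n=3$, one also needs $\chi(\Sigma)\geq2$.

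Several ideas are borrowed. The plan of combining a trace identity with a topological argument in dimension three is that of \cite{PS,Speciel}, and the identity we reach is equivalent to the one in \cite{Speciel}. The use of Egorov's theorem in the topological step is Speciel's, following earlier arguments in \cite{Zelditch,PS}; we include a proof for completeness. Shatah and Zeng \cite[Appendix]{SZ} use the second normal derivative to estimate $\Lambda^2-\Delta$ in Sobolev spaces, and related comparisons appear in \cite{GKLP}. Expanding a trace in two eigenbases is a standard device. The theorems of \cite{Speciel} on commuting operators are not considered here.

\section{Rigidity from the boundary Laplacian}
\label{sec:proof}

This section is devoted to Theorem~\ref{thm:main}. By scaling, we may take $r=1$, and we write $s_k=s_k(1)$. Put $d=n-1\geq2$ and
\[
  P=\Lambda^2+(d-1)\Lambda,\qquad W=P-\Delta .
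\]
Since $P$ and $\Delta$ have the same principal symbol, $W$ is a symmetric operator of order one.

\subsection{Normal derivatives and symbols}

Let $S=\mathrm d\nu$ be the shape operator of $\Sigma$, so that $S=I$ on the unit sphere. We identify vectors with covectors, and for $\xi\neq0$ we write
\[
  v=\xi/|\xi|,\qquad a=Sv\cdot v,\qquad h=\tr S,\qquad |S|^2=\tr S^2 .
\]

Given $y\in\Sigma$, take geodesic normal coordinates $z$ centered at $y$, and a fixed radial cutoff $\theta(z)$ equal to $1$ near $0$. By the \emph{symbol at $y$} of a classical pseudodifferential operator $B$ we mean
\[
  b(y,\xi)=B(\theta e^{iz\cdot\xi})(y).
\]
Up to a rapidly decreasing term, this is the full symbol of $B$ in these coordinates, evaluated at $z=0$. Its expansion in $\xi$ is uniform in $y$. Recall that the composition of operators with full symbols $b$ and $c$ has full symbol
\begin{equation}\label{eq:composition}
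  \sum_\gamma\frac{(-i)^{|\gamma|}}{\gamma!}\,\partial_\xi^\gamma b\;\partial_z^\gamma c
\end{equation}
in the asymptotic sense \cite[Chapter~7, Section~3]{Taylor}.

\begin{lemma}\label{lem:symbol}
The principal symbol of $W$ is $w_1|\xi|$, and the real part of its symbol at $y$ is $w_1|\xi|+w_0+O(|\xi|^{-1})$, where
\[
  w_1=a-h+d-1,\qquad
  w_0=\tfrac12(h-d+1)(h-a)+\tfrac32|Sv|^2-a^2-\tfrac12|S|^2 .
\]
\end{lemma}

\begin{proof}
Fix $y$, and decompose the constant vector $e=\nu(y)$ along $\Sigma$ as $e=\rho\nu+X$, with $X$ tangent. Let $u$ be the harmonic extension of $f$. Then $\partial_eu$ is harmonic with boundary value $\rho\Lambda f+Xf$, so
\[
  \partial_e^2u(y)=\Lambda(\rho\Lambda f+Xf)(y).
\]
On the other hand, splitting the Laplace equation for $u$ into normal and tangential parts gives $\partial_e^2u(y)=(\Delta f-h\Lambda f)(y)$. Hence
\begin{equation}\label{eq:key}
  (\Lambda^2-\Delta)f=-h\Lambda f-\Lambda Xf+\Lambda(1-\rho)\Lambda f
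  \qquad\text{at }y.
\end{equation}

Choose the coordinate axes along principal directions at $y$, with principal curvatures $\kappa_j$. Then
\[
  X=-\sum_j\kappa_jz_j\partial_{z_j}+O(|z|^2),\qquad
  1-\rho=\tfrac12|\nu-e|^2=\tfrac12\sum_j\kappa_j^2z_j^2+O(|z|^3).
\]
Write $|\xi|+q_0(\xi)+O(|\xi|^{-1})$ for the symbol of $\Lambda$ at $y$. By \eqref{eq:composition}, the three operators on the right of \eqref{eq:key} have the following symbols at $y$, modulo $O(|\xi|^{-1})$:
\begin{align*}
  -h\Lambda&:\quad -h(|\xi|+q_0),\\
  -\Lambda X&:\quad S\xi\cdot\partial_\xi(|\xi|+q_0)+i\beta
     =a|\xi|+S\xi\cdot\partial_\xi q_0+i\beta,\\
  \Lambda(1-\rho)\Lambda&:\quad -\tfrac12|\xi|\sum_j\kappa_j^2\,\partial_{\xi_j}^2|\xi|
     =\tfrac12|Sv|^2-\tfrac12|S|^2.
\end{align*}
Here $i\beta$ is the leading part of the terms with $|\gamma|=2$. It has degree zero, and $\beta$ is real because $X$ has purely imaginary symbol.

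The first derivatives of the metric vanish at $z=0$, so the symbol of $\Lambda^2-\Delta$ at $y$ is $2|\xi|q_0+O(1)$. The terms of degree one in \eqref{eq:key} therefore give
\[
  q_0=\tfrac12(a-h),\qquad\text{and so}\qquad
  S\xi\cdot\partial_\xi q_0=|Sv|^2-a^2 .
\]
Substitute these into the three symbols above, and add the symbol $(d-1)(|\xi|+q_0)$ of $(d-1)\Lambda$.
\end{proof}

\noindent The formula for $q_0$ obtained along the way is classical \cite[Chapter~12, Proposition~C.1]{Taylor}.

\subsection{Heat traces and curvature}

We first express the heat trace of $P$ through that of $\Delta$. All asymptotics in $t$ are taken as $t\to0^+$.

\begin{lemma}\label{lem:taylor}
We have
\[
  \Tr e^{-tP}=\Tr\bigl((1-tW+\tfrac12t^2W^2)e^{-t\Delta}\bigr)+O(t^{(3-d)/2}).
\]
\end{lemma}

\begin{proof}
Take orthonormal eigenbases with $\Delta\phi_j=\lambda_j\phi_j$ and $P\psi_k=\mu_k\psi_k$. Set $\delta_{jk}=\mu_k-\lambda_j$ and $c_{jk}=|(\phi_j,\psi_k)|^2$, so that every row and column of $(c_{jk})$ sums to $1$. Since $(P-\lambda_j)\phi_j=W\phi_j$,
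\[
  \sum_kc_{jk}\delta_{jk}=(W\phi_j,\phi_j),\qquad
  \sum_kc_{jk}\delta_{jk}^2=\|W\phi_j\|^2 .
\]
Moreover, $(P-\lambda_j)^2\phi_j=([\Delta,W]+W^2)\phi_j$, and $[\Delta,W]+W^2$ has order two. Cauchy--Schwarz and elliptic regularity give
\[
  \sum_kc_{jk}|\delta_{jk}|^3
  \leq\|(P-\lambda_j)\phi_j\|\,\|(P-\lambda_j)^2\phi_j\|
  \leq C(1+\lambda_j)^{3/2}.
\]
Exchanging $P$ and $\Delta$ gives $\sum_jc_{jk}|\delta_{jk}|^3\leq C(1+\mu_k)^{3/2}$. Now multiply Taylor's inequality
\[
  \bigl|e^{-t\mu_k}-(1-t\delta_{jk}+\tfrac12t^2\delta_{jk}^2)e^{-t\lambda_j}\bigr|
  \leq t^3|\delta_{jk}|^3(e^{-t\lambda_j}+e^{-t\mu_k})
\]
by $c_{jk}$ and sum. By Weyl's law, both $\lambda_k$ and $\mu_k$ grow like $k^{2/d}$, so the right side sums to $O(t^{3-(d+3)/2})$.
\end{proof}

Next we recall the Minakshisundaram--Pleijel expansion; see \cite[Section~2.5]{BGV} and \cite[Chapter~III.E]{BGM}. The kernel $K_t(\cdot,y)$ of $e^{-t\Delta}$ is $O(t^\infty)$ away from $y$. In normal coordinates at $y$,
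\begin{equation}\label{eq:MP}
  K_t(z,y)\sim(4\pi t)^{-d/2}e^{-|z|^2/4t}\bigl(u_0(z,y)+tu_1(z,y)+\cdots\bigr),
\end{equation}
where $u_0=1+O(|z|^2)$, and $6u_1(0,y)$ is the scalar curvature $\scal(y)$. Both statements hold with all derivatives, uniformly in $y$.

\begin{lemma}\label{lem:gaussian}
If $B$ has order $m\geq0$ and symbol $b(y,\xi)$ at $y$, then
\[
  \Tr(Be^{-t\Delta})=(2\pi)^{-d}\int_\Sigma\int_{\R^d}b(y,\xi)e^{-t|\xi|^2}\dd\xi\dd y
  +O(t^{1-(d+m)/2}).
\]
\end{lemma}

\begin{proof}
The trace is the integral over $y$ of $(BK_t(\cdot,y))(y)$. At the cost of an error $O(t^\infty)$, cut off $K_t(\cdot,y)$ near $y$ to a function $f_t$ supported where $\theta=1$. Fourier inversion gives $Bf_t(y)=(2\pi)^{-d}\int b(y,\xi)\hat f_t(\xi)\dd\xi$. By \eqref{eq:MP},
\[
  t^{d/2}f_t(\sqrt t\,z)=(4\pi)^{-d/2}e^{-|z|^2/4}+tR_{t,y}(z),
\]
with $R_{t,y}$ bounded in the Schwartz space. Thus $\hat f_t(\xi)=e^{-t|\xi|^2}+t\hat R_{t,y}(\sqrt t\,\xi)$. Since $|b|\leq C(1+|\xi|)^m$, the second term contributes $O(t^{1-(d+m)/2})$.
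\end{proof}

The spectral hypothesis now yields three identities for $E=S-I$.

\begin{proposition}\label{prop:identity}
Under the hypothesis of Theorem~\ref{thm:main} with $r=1$,
\[
  \vol(\Sigma)=\vol(\mathbb S^d),\qquad
  \int_\Sigma\tr E=0,\qquad
  \int_\Sigma\bigl(A_d(\tr E)^2+B_d|E|^2\bigr)=0,
\]
where
\[
  A_d=\frac{3d^2-10d+6}{12d}+\frac{d+4}{4d(d+2)},\qquad
  B_d=\frac{d^2-d-3}{3d(d+2)}.
\]
\end{proposition}

\begin{proof}
Let $\av{\,\cdot\,}$ denote the mean over the unit tangent bundle of $\Sigma$. Apply Lemma~\ref{lem:gaussian} to $W$ and $W^2$, whose traces against $e^{-t\Delta}$ are real. For the probability measure on $\R^d$ proportional to $e^{-t|\xi|^2}\dd\xi$, the means of $|\xi|^2$, $|\xi|$, and $|\xi|^{-1}$ are $d/(2t)$, $c_dt^{-1/2}$ with $c_d>0$, and $O(t^{1/2})$. Lemmas~\ref{lem:symbol} and~\ref{lem:taylor} and the diagonal case of \eqref{eq:MP} therefore give
\begin{equation}\label{eq:expansion}
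  (4\pi t)^{d/2}\Tr e^{-tP}
  =\vol(\Sigma)\Bigl(1-c_d\av{w_1}t^{1/2}
   +\av{\tfrac16\scal-w_0+\tfrac d4w_1^2}t\Bigr)+O(t^{3/2}).
\end{equation}

The eigenvalues of $P$ are $\mu_k=\sigma_k(\sigma_k+d-1)$; let $m_k=s_k(s_k+d-1)$ be those for the unit ball. As $s_k=O(k^{1/d})$, the hypothesis implies $\mu_k-m_k\to0$. Hence
\[
  \sum_k|e^{-t\mu_k}-e^{-tm_k}|\leq Ct\sum_k|\mu_k-m_k|e^{-tm_k}=o(t^{1-d/2}),
\]
and the three coefficients in \eqref{eq:expansion} are the same for $\Omega$ as for the unit ball. The first gives the volume. Since $w_1=Ev\cdot v-\tr E$ and $\av{Ev\cdot v}=\av{\tr E}/d$, the second gives $\av{\tr E}=0$.

By the Gauss equation $\scal=h^2-|S|^2$, the integrand $\frac16\scal-w_0+\frac d4w_1^2$ is a polynomial of degree two in $S$, with quadratic part
\[
  Q(S)=\frac{3d-4}{12}h^2-\frac{d-1}2ha+\frac{d+4}4a^2-\frac32|Sv|^2+\frac13|S|^2 .
\]
Expand this integrand about $S=I$. The constant term is its value on the unit ball. The linear term is a combination of $\tr E$ and $Ev\cdot v$, so it has mean zero. Equality of the third coefficients thus says that $\av{Q(E)}=0$. At each point of $\Sigma$, the means of $Ev\cdot v$, $|Ev|^2$, and $(Ev\cdot v)^2$ over unit vectors $v$ are
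\[
  \frac{\tr E}d,\qquad\frac{|E|^2}d,\qquad\frac{(\tr E)^2+2|E|^2}{d(d+2)},
\]
so the mean of $Q(E)$ over $v$ is $A_d(\tr E)^2+B_d|E|^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for $n\geq4$]
For $d\geq3$, both $A_d$ and $B_d$ are positive, so $E=0$. This says that $x-\nu(x)$ is locally constant on $\Sigma$, and hence that each component of $\Sigma$ is a unit sphere. As $\vol(\Sigma)=\vol(\mathbb S^d)$, there is exactly one component, and the bounded domain $\Omega$ is its interior.
\end{proof}

\subsection{Geodesic loops on the boundary}

When $n=3$, the coefficient $B_2$ is negative, and we compensate with the topology of $\Sigma$. We use Egorov's theorem \cite[Chapter~7, Section~8]{Taylor}: if $B$ has order zero and principal symbol $b$, then $e^{it\Lambda}Be^{-it\Lambda}$ is a pseudodifferential operator of order zero whose principal symbol is $b$ composed with the unit-speed geodesic flow at time $t$.

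\begin{lemma}[cf.\ {\cite[Section~2.2]{Speciel}} and {\cite[Theorem~7.37]{Besse}}]\label{lem:spheres}
If $n=3$ and $\sigma_k-s_k\to0$, then $\chi(\Sigma)\geq2$.
\end{lemma}

\begin{proof}
The $s_k$ are integers, so $U=e^{2\pi i\Lambda}$ differs from the identity by a compact operator. For $f\in C^\infty(\Sigma)$ acting by multiplication, $UfU^{-1}-f$ is then compact of order zero, so its principal symbol vanishes. By Egorov's theorem, $f(\gamma(2\pi))=f(\gamma(0))$ for every unit-speed geodesic $\gamma$. As $f$ is arbitrary, $\gamma(2\pi)=\gamma(0)$.

Fix a point $p$ in the universal cover of a component of $\Sigma$. The map $v\mapsto\exp_p(2\pi v)$ sends the circle of unit vectors into the discrete fiber containing $p$, so it is constant. All geodesics from $p$ thus meet at time $2\pi$, and none minimizes beyond that time. By the Hopf--Rinow theorem, the cover is compact. Each component of $\Sigma$, being orientable, is therefore diffeomorphic to a sphere.
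\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for $n=3$]
The Gauss curvature of $\Sigma$ is $\det(I+E)=1+\tr E+\det E$. The Gauss--Bonnet formula, the first two identities of Proposition~\ref{prop:identity}, and Lemma~\ref{lem:spheres} give
\[
  \int_\Sigma\bigl((\tr E)^2-|E|^2\bigr)=2\int_\Sigma\det E=4\pi\bigl(\chi(\Sigma)-2\bigr)\geq0 .
\]
Since $A_2=5/48$ and $B_2=-1/24$, the third identity now yields
\[
  \int_\Sigma|E|^2\leq\int_\Sigma(\tr E)^2=\frac25\int_\Sigma|E|^2 .
\]
Hence $E=0$, and $\Omega$ is a unit ball exactly as in the case $n\geq4$.
\end{proof}

\end{document}
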